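\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Cup products and quantum layers]{Cup Products and Bound States of Quantum Layers in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
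\maketitle
\tableofcontents

\section{Introduction}

Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k~\cite{DEK} showed that bending a flat slab in $\R^3$ can trap a quantum particle. Lin and Lu~\cite{LL} carried the problem to hypersurfaces of $\R^{n+1}$. They asked what must be assumed on a complete noncompact manifold in order that the layers built over it have a ground state. In this paper we give a condition on the cohomology ring which works in every dimension and at every admissible depth, and we prove a converse in the simply connected case.

Let $\Sigma$ be a connected oriented manifold of dimension $n\ge2$, with a smooth complete immersion into $\R^{n+1}$. Let $N$ be its unit normal and $A$ its shape operator. The layer of depth $a$ is $\Omega=\Sigma\times(-a,a)$, with the flat metric pulled back by $(x,u)\mapsto x+uN$. We always assume
\begin{enumerate}
\item[{\bf A1).}] $a\|A\|\le C_0<1$ for a constant $C_0$.
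\end{enumerate}
We call $\Sigma$ asymptotically flat if
\begin{enumerate}
\item[{\bf A2).}] $\Sigma$ is noncompact and $A\to0$ at infinity.
\end{enumerate}

\begin{definition}
Let $\sigma_0$ and $\sigma_{\rm ess}$ be the bottoms of the spectrum and of the essential spectrum of the Dirichlet Laplacian $-\Delta$ on $\Omega$. We say that the ground state exists if $\sigma_0<\sigma_{\rm ess}$.
\end{definition}

Put $\kappa=\pi/2a$. Under A2) one has $\sigma_{\rm ess}=\kappa^2$, so the problem is to decide whether $\sigma_0<\kappa^2$. The general criterion known in all dimensions is the following.

\begin{thm}[Lin and Lu~\cite{LL}]
Let $\Sigma$ be parabolic, asymptotically flat and not totally geodesic. Suppose that $\sum_{k\ge1}\mu_{2k}{\rm Tr}(\mathcal R^k)$ is integrable and has nonpositive integral. Here ${\rm Tr}(\mathcal R^k)$ are the Lipschitz--Killing curvatures of $\Sigma$, and $\mu_{2k}$ are explicit positive constants depending on $a$. Then the ground state exists.
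\end{thm}

For $n=2$ this is the condition of nonpositive total Gauss curvature of~\cite{DEK,CEK}. Positive total curvature was treated for surfaces of revolution~\cite{DEK}, convex graphs~\cite{LL}, surfaces ruled outside a compact set~\cite{LL3}, and surfaces of nonnegative curvature~\cite{LR}. Thin layers over parabolic surfaces were treated in~\cite{LR}. For $n\ge3$ there are an extension to higher codimension~\cite{LL2} and a result for rotationally symmetric hypersurfaces of $\R^4$~\cite{Mao}. All these results restrict the metric of $\Sigma$ at infinity beyond A2). Our hypothesis is topological.

\begin{definition}
An oriented manifold $\Sigma$ is \emph{$2$-decomposable} if it carries closed forms $\beta_1,\dots,\beta_k$, each of degree $1$ or $2$, such that $\beta_1$ has compact support and
\[
\int_\Sigma\beta_1\wedge\cdots\wedge\beta_k\ne0.
\]
\end{definition}

A closed manifold of dimension $2\ell$ is $2$-decomposable exactly when it is cohomologically symplectic, that is, when $\omega^\ell\neq0$ for some $\omega\in H^2$. We call $\Sigma$ \emph{nondegenerate} if, at one point at least, it has a nonzero principal curvature of multiplicity one.

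\begin{theorem}[{\bf Main theorem}]\label{main1}
Let $n\geq2$, and suppose that $\Sigma$, or some covering space of $\Sigma$, is $2$-decomposable. Then
\[
\sigma_0\le\frac{\pi^2}{4a^2}.
\]
If equality holds, then $\Sigma$ is real analytic and is not nondegenerate. In particular, if $\Sigma$ is asymptotically flat and nondegenerate, then the ground state exists.
\end{theorem}

Neither parabolicity, nor integrability of the curvature, nor smallness of $a$ is assumed. The inequality and the statement on equality also hold without A2).

\begin{cor}\label{cor1}
Let $\Sigma$ be asymptotically flat and nondegenerate. The ground state exists in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is diffeomorphic to a connected sum $M\#M'$, where $M$ is a product of circles and closed symplectic manifolds and $M'$ is arbitrary.
\item $\Sigma$ is diffeomorphic to $M\times M'$, with $M$ as above and $\dim M'\le2$.
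\item $n=4$, and $H_2(\Sigma;\R)\ne0$ or $\pi_2(\Sigma)\otimes\R\neq0$.
\item $n=3$, and $H_1(\Sigma;\R)\neq0$ or $H_2(\Sigma;\R)\ne0$.
\item $n=2$.
\end{enumerate}
\end{cor}

\begin{rem}
A complete noncompact surface is nondegenerate unless it is a plane. So case (5) contains, for smooth surfaces, the conjecture of~\cite{LL} and \cite[Conjecture 1]{LR}. In higher dimensions ``nondegenerate'' cannot be replaced by ``not totally geodesic''. Example~\ref{cyc} is an asymptotically flat, $2$-decomposable cubic in $\R^5$ whose layers have no ground state.
\end{rem}

The role of degree two can be seen on cylinders. The layer over $S^k\times\R^{n-k}$ has $\sigma_0<\kappa^2$ for $k=1$, $\sigma_0=\kappa^2$ for $k=2$, and $\sigma_0>\kappa^2$ for $k\ge3$. Our second result shows that this threshold is the true one. We say that $\Sigma$ \emph{dominates} a closed manifold $M$ if there is a map $\Sigma\to M$ which is constant outside a compact set and has nonzero degree.

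\begin{theorem}\label{main2}
Let $M$ be a closed simply connected manifold of dimension $n\ge7$. The following are equivalent.
\begin{enumerate}
\item $M$ is cohomologically symplectic.
\item The ground state exists for every layer over every asymptotically flat, nondegenerate hypersurface which dominates $M$.
\end{enumerate}
If (1) fails, the counterexample to (2) can be chosen parabolic, and such that all its sufficiently thin layers have spectrum $[\kappa^2,\infty)$.
\end{theorem}

\begin{cor}\label{cor2}
Let $M=S^{p_1}\times\cdots\times S^{p_k}$ have dimension $n\ge4$. The ground state exists for all layers over all asymptotically flat, nondegenerate immersions of $M\setminus\{\text{point}\}$ if and only if $p_i\le2$ for every $i$.
\end{cor}

Our trial functions are lengths of spinors. We use a Dirac operator with the potential $\kappa\tan\kappa u$, as in the spinorial proofs~\cite{CZ} of Gromov's band inequality~\cite{Gr} and its spectral version~\cite{HKKZ}. Noncompactness is handled by a relative index in the manner of~\cite{GL2}. To make the index nonzero we must twist by a line bundle. Its curvature is not small, and it would ordinarily ruin the sharp constant. The new step is to let the spinor determine its own connection. The curvature of that connection is then absorbed exactly by the excess in Kato's inequality, and the resulting nonlinear equation is solved by the Borsuk--Ulam theorem. The coupling of connection and spinor recalls the Seiberg--Witten equations. Line bundles with well-chosen fixed connections were recently used for systolic bounds in~\cite{CHZ,St}.

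The paper is arranged as follows. In \S2 we collect the geometry of layers, and in \S3 the Hardy inequalities that we need. The nonlinear Dirac equation is solved in \S4. In \S5 we prove the bound on $\sigma_0$. In \S6 we treat equality and finish the proofs of Theorem~\ref{main1} and Corollary~\ref{cor1}. Theorem~\ref{main2} and Corollary~\ref{cor2} are proved in \S7.

We do not have a converse for general fundamental groups, and we close with a question.

\smallskip
{\it Must the ground state exist whenever $\Sigma$ is asymptotically flat and dominates a closed aspherical manifold?}

\section{Geometry of quantum layers}

Write $I=(-a,a)$ and $\chi(u)=\cos\kappa u$. We use $\|A\|$ for the operator norm and $|A|$ for the Hilbert--Schmidt norm. Let $g$ be the metric of $\Sigma$. The metric and measure of $\Omega$ are
\[
du^2+g_u,\quad g_u=g\big((1-uA)\,\cdot\,,(1-uA)\,\cdot\,\big),\qquad d\Omega=J\,du\,d\Sigma,\quad J=\det(1-uA).
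\]
By A1), $(1-C_0)^2g\le g_u\le4g$. The Laplacian is
\begin{equation}\label{lap}
\Delta v=J^{-1}\pa_u(J\pa_uv)+J^{-1}\dv_\Sigma\big(J(1-uA)^{-2}\nabla_\Sigma v\big).
\end{equation}
For real $\phi\in H^1(\Omega)$ with compact support we put
\[
Q(\phi)=\int_\Omega|\nabla\phi|^2-\kappa^2\phi^2 .
\]
Thus $\sigma_0\ge\kappa^2$ if and only if $Q\ge0$.

\begin{theorem}[Krej\v{c}i\v{r}\'{\i}k and Lu~\cite{KL}]\label{ess}
Under A1) and A2), the essential spectrum is $[\kappa^2,\infty)$.
\end{theorem}

The shape operator of $\Sigma\times\{u\}$ is $A_u=A(1-uA)^{-1}$. Let $H_u=\tr A_u$.

\begin{lemma}\label{pointwise}
If $H_u^2\ge2|A_u|^2$ everywhere in $\Omega$, then $\sigma_0\ge\kappa^2$.
\end{lemma}

{\bf Proof.} We have $\pa_u\log J=-H_u$ and $\pa_uH_u=|A_u|^2$. With $y=J^{1/2}\phi$, integration by parts along a normal segment gives
\[
\int_I(\phi_u^2-\kappa^2\phi^2)J\,du=\int_I y_u^2-\kappa^2y^2+\Big(\frac{H_u^2}4-\frac{|A_u|^2}2\Big)y^2\,du\ge0 .
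\]
\qed

\section{Positive solutions and Hardy inequalities}

\begin{lemma}\label{pos}
There is a smooth function $w>0$ on $\Omega$ with $\Delta w+\sigma_0w=0$ such that, for each compact $K\subset\Sigma$, both $w/\chi$ and $\chi/w$ are bounded on $K\times I$.
\end{lemma}

{\bf Proof.} Exhaust $\Sigma$ by smooth compact domains $K_j$. Let $w_j$ be the first Dirichlet eigenfunction of $K_j\times I$, normalized to be $1$ at a fixed point. The eigenvalues $\lambda_j$ decrease to $\sigma_0$. The functions $e^{\sqrt{\lambda_j}s}w_j$ are harmonic in one more variable $s$. So the Harnack inequality and the Carleson estimate at the boundary~\cite{CFMS} bound $w_j$ on compact subsets of $\Sigma\times[-a,a]$. By Schauder estimates a subsequence converges smoothly there. The limit is positive in $\Omega$ and vanishes for $u=\pm a$. Hopf's lemma gives the comparison with $\chi$.
\qed

\smallskip
Integration by parts gives
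\begin{equation}\label{gs}
Q(\phi)=\int_\Omega w^2|\nabla(\phi/w)|^2+(\sigma_0-\kappa^2)\int_\Omega\phi^2 .
\end{equation}
In the rest of this section we assume $\sigma_0\ge\kappa^2$. Fix a smooth function $V\ge0$, compactly supported in $\{|u|<a/2\}$, with $\int Vw^2=1$. Put
\[
q(\phi)=Q(\phi)+\int_\Omega V\phi^2 .
\]

\begin{lemma}\label{hardy}
For each compact $K\subset\Sigma$ there is a constant $C_K$ such that $\int_{K\times I}\phi^2/\chi^2\le C_K\,q(\phi)$ for all $\phi$.
\end{lemma}

{\bf Proof.} We may take $K$ to be a smooth connected domain with $\supp V\subset K\times I$. Let $y=\phi/w$. By~\eqref{gs}, $q(\phi)\ge\int w^2|\nabla y|^2+Vw^2y^2$. The Poincar\'e inequality therefore bounds the integral of $y^2$ over $K\times[-a/2,a/2]$ by $Cq(\phi)$. On each normal segment we have Hardy's inequality
\[
\int_Iy^2du\le C\int_I\chi^2y_u^2\,du+C\int_{-a/2}^{a/2}y^2du .
\]
Integrate over $K$, and use that $w$ is comparable to $\chi$.
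\qed

\smallskip
The next lemma provides a cutoff whose logarithm costs almost nothing. It takes over the role played by parabolicity in~\cite{LL}. The device of dividing two supersolutions comes from~\cite{An,DFP}.

\begin{lemma}\label{cut}
Let $K_0\subset\Sigma$ be compact and $\eps>0$. There is a Lipschitz function $\zeta:\Omega\to(0,1]$, equal to $1$ outside a compact subset of $\Omega$, such that for all $\phi$
\[
\int_\Omega|\nabla\log\zeta|^2\phi^2+\int_{K_0\times I}\zeta\phi^2\le\eps\,q(\phi).
\]
\end{lemma}

{\bf Proof.} Let $\mathcal L=-\Delta-\kappa^2+V$. Exhaust $\Omega$ by smooth relatively compact domains $\Omega_j\supset\supp V$. By Lemma~\ref{hardy} the first Dirichlet eigenvalue of $\mathcal L$ on $\Omega_j$ is positive, so the maximum principle holds there. Let $G_j$ solve $\mathcal LG_j=V$ in $\Omega_j$ with zero boundary values, and extend it by zero. The $G_j$ increase, and
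\[
q(G_j)=\int VG_j\le C\,q(G_j)^{1/2}.
\]
By Lemma~\ref{hardy} and elliptic estimates, they converge locally uniformly to a smooth $G>0$ with $\mathcal LG=V$. The function $v=G-G_j$ is positive and locally Lipschitz. It satisfies $\mathcal Lv\ge0$ weakly, because $\mathcal LG_j\le V$ weakly on $\Omega$.

Testing $\mathcal Lv\ge0$ against $\phi^2/v$ gives $q(\phi)\ge\int|\nabla\phi-\phi\nabla\log v|^2$. The same holds with $G$ in place of $v$. Hence
\[
\int_\Omega|\nabla\log(v/G)|^2\phi^2\le4q(\phi).
\]
Take $\zeta=(v/G)^c$ with $c=\sqrt{\eps/8}$. As $j\to\infty$, $\zeta\to0$ locally uniformly, so $\zeta\chi^2\to0$ uniformly on $K_0\times I$. By Lemma~\ref{hardy}, the second integral in the statement is at most $\frac\eps2q(\phi)$ for large $j$.
\qed

\section{A nonlinear Dirac equation}\label{dirac}

In this section $n$ is even, $Y$ is a closed spin $n$-manifold, and $X=Y\times\R$. The metric of $X$ is $du^2+g_u$, where $g_u$ does not depend on $u$ for large $|u|$. Let $S$ be the complex spinor bundle of $X$; see~\cite{LM2}. We normalize Clifford multiplication by an orthonormal frame so that the $\gamma_i$ are Hermitian and $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Then $D=\sum\gamma_i\nabla_i$ is formally skew-adjoint. Put $\gamma_{ij}=\frac12[\gamma_i,\gamma_j]$. Hermitian products are linear in the second variable.

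Let $L_\alpha$ and $L$ be Hermitian line bundles on $Y$ with unitary connections, and let $\alpha$ and $\omega$ be their Chern forms. Suppose that $L_\alpha$ has a parallel unit section outside a compact set $K_0$, and that
\begin{equation}\label{index}
\int_Y\hat A(Y)\,(e^\alpha-1)\,e^\omega\ne0 .
\end{equation}
Let $E=E_1\oplus E_2$, where $E_1,E_2$ are $L\otimes L_\alpha$ and $L$ in an order to be chosen. Let $\mathsf s={\rm diag}(1,-1)$. Outside $K_0$, let $\mathsf r$ be the parallel involution exchanging $E_1$ and $E_2$. These commute with the $\gamma_i$ and anticommute with each other. On $S\otimes E$ consider
\[
B=D+\Phi,\qquad\Phi=h(u)\,\mathsf s+m(x)\,\mathsf r,\qquad\Phi^2=h^2+m^2 .
\]
Here $h$ is Lipschitz on $\R$ with $h-u$ bounded, and $m$ is Lipschitz on $Y$ and vanishes near $K_0$. The domain of $B$ is $\mathcal H=\{\psi\in H^1:u\psi\in L^2\}$, which embeds compactly in $L^2$. The Lichnerowicz formula gives
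\begin{equation}\label{garding}
\|B\psi\|^2\ge\|\nabla\psi\|^2+\|\Phi\psi\|^2-C\|\psi\|^2,
\end{equation}
and the same for $B^*$. So $B$ is Fredholm, and $B^*B$ and $BB^*$ have discrete spectrum.

To find the index, deform to a product metric, $h=u$ and $m=0$. By separation of variables, the kernel and cokernel of $D+u$ are then $e^{-u^2/2}$ times the harmonic spinors of $Y$ of the two chiralities. For $D-u$ the chiralities are exchanged. By the Atiyah--Singer theorem, the index of $B$ is the number~\eqref{index} up to sign. We order $E_1,E_2$ so that it is positive.

Fix a constant $t\in(0,1)$ and a Lipschitz function $\zeta:X\to[t,1]$ which equals $1$ outside a compact set and wherever $m\ne0$. Given a section $\psi=(\psi_1,\psi_2)$, regard each fibre of $S\otimes E$ as a real Euclidean space. Let $P$ be the orthogonal projection onto the real span of $i\psi$. Let $P'$ be the one onto the real span of $(i\psi_1,0)$ and $(0,i\psi_2)$. Define
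\[
\nabla^\sharp\psi=\nabla\psi-(1-\zeta)(P'-P)\nabla\psi-(1-t)P\nabla\psi,\qquad D^\sharp\psi=\sum\gamma_i\nabla^\sharp_i\psi .
\]
The terms removed are of the kind produced by changing the connections of $E_1$ and $E_2$. Indeed
\begin{equation}\label{K}
\mathcal K(\psi):=D\psi-D^\sharp\psi=\big(i\gamma(b_1)\psi_1,\ i\gamma(b_2)\psi_2\big)
\end{equation}
for real $1$-forms $b_1,b_2$ depending on $\psi$, and we may take $b_1=b_2$ where $\zeta=1$. Since $|\gamma(b)\psi_k|=|b||\psi_k|$, and $P$ and $P'-P$ are mutually orthogonal projections,
\begin{equation}\label{cordes}
|\mathcal K(\psi)|=|\nabla\psi-\nabla^\sharp\psi|\le(1-t)|\nabla\psi| .
\end{equation}

\begin{prop}\label{exist}
There is a nonzero $\psi\in\mathcal H$ with $D^\sharp\psi+\Phi\psi=0$.
\end{prop}

{\bf Proof.} The equation is $B\psi=\mathcal K(\psi)$. The map $\mathcal K$ is odd. It is continuous from $H^1$ to $L^2$ by dominated convergence, because $\nabla\psi_k=0$ almost everywhere on $\{\psi_k=0\}$.

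Let $\mathcal H_j$ and $\mathcal H'_j$ be the spans of the eigenvectors of $B^*B$ and $BB^*$ with eigenvalue at most $j$. Let $\Pi_j$ be the orthogonal projection onto $\mathcal H_j'$. Then $B\mathcal H_j\subset\mathcal H_j'$, and $\dim\mathcal H_j-\dim\mathcal H_j'={\rm ind}\,B>0$. By the Borsuk--Ulam theorem there is $\psi^j\in\mathcal H_j$ with
\[
\|\psi^j\|=1,\qquad B\psi^j=\Pi_j\mathcal K(\psi^j).
\]
By~\eqref{garding} and~\eqref{cordes},
\[
\|\nabla\psi^j\|^2+\|\Phi\psi^j\|^2-C\le(1-t)^2\|\nabla\psi^j\|^2 .
\]
So $\psi^j$ is bounded in $\mathcal H$. A subsequence converges to some $\psi$ weakly in $\mathcal H$, strongly in $L^2$, and almost everywhere. We have $\|\psi\|=1$. Since $\Pi_j\to1$ strongly, $\mathcal K(\psi^j)$ converges weakly to $B\psi$.

Consider the $k$-th component of the equation. The expression $\mathcal K(\psi^j)_k$ is linear in $\nabla\psi^j$, with bounded coefficients depending on $\psi^j$. These coefficients converge almost everywhere on $\{\psi_k\ne0\}$. They also converge on $\{m\ne0,\ \psi\ne0\}$, where only $P$ occurs. So the $k$-th component of the equation holds on both sets. At almost every other point, $\psi_k$, $\nabla\psi_k$ and $m\psi$ all vanish, and both sides are zero.
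\qed

\smallskip
The next inequality is the heart of the paper. Its point is that the curvatures $\alpha$ and $\omega$ enter only with the factors $\zeta$ and $t$. Let $R^X$ be the curvature tensor of $X$.

\begin{prop}\label{dia}
Let $\psi\in H^1$ and $f=|\psi|$. Then
\[
\int_X|D^\sharp\psi|^2\ge\int_X|\nabla f|^2-\Big(\frac14|\nabla\log\zeta|^2+\mathcal E\Big)f^2,
\qquad\mathcal E=C_n\big(|R^X|+\zeta|\alpha|+t|\omega|\big),
\]
where $C_n$ depends only on $n$.
\end{prop}

{\bf Proof.} {\it Step 1: three Lichnerowicz formulas.} For a $1$-form $\Psi$ and a section $U$ with values in a Clifford module bundle, put
\[
\mathcal N(\Psi)=\Big|\sum\gamma_i\Psi_i\Big|^2-\sum|\Psi_i|^2=\sum_{i,j}\ip{\Psi_i,\gamma_{ij}\Psi_j},\qquad
\mathcal F_i(U)=\sum_j\re\ip{U,\gamma_{ij}\nabla_jU}.
\]
If $U$ is smooth and $R$ is the curvature of the bundle, then
\[
\mathcal N(\nabla U)=\dv\mathcal F(U)-\tfrac12\sum\re\ip{U,\gamma_{ij}R_{ij}U}.
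\]
By density, for $U\in H^1$ and a bounded Lipschitz weight $\lambda\ge0$,
\begin{equation}\label{lich}
\int_X\lambda\,\mathcal N(\nabla U)\ge-\int_X\ip{\nabla\lambda,\mathcal F(U)}-C_n\int_X\lambda|R||U|^2 .
\end{equation}
We apply this to the three sections
\[
U_0=\psi,\qquad U_1=\frac{\psi\psi^*}{|\psi|},\qquad U_2=\Big(\frac{\psi_1\psi_1^*}{|\psi_1|},\frac{\psi_2\psi_2^*}{|\psi_2|}\Big),
\]
with the weights $\lambda_0=t$, $\lambda_1=\zeta-t$ and $\lambda_2=1-\zeta$, whose sum is $1$. The $\gamma_i$ act on endomorphisms by left multiplication. Each $U_l$ is a Lipschitz function of $\psi$, so it lies in $H^1$, and $|U_l|=f$. The bundle $\End(S\otimes E)$ of $U_1$ does not involve $L$. The bundle $\End S\oplus\End S$ of $U_2$ involves neither $L$ nor $L_\alpha$. Adding the three inequalities, we get
\begin{equation}\label{sum}
\int_X\sum_l\lambda_l\,\mathcal N(\nabla U_l)\ge-\int_X\ip{\nabla\zeta,\mathcal F(U_1)-\mathcal F(U_2)}-\int_X\mathcal Ef^2 .
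\end{equation}

{\it Step 2: decomposition of the derivatives.} We work at a point where $f>0$, since all integrands vanish almost everywhere on $\{f=0\}$. Write $\psi_k=fp_k\eta_k$ with $|\eta_k|=1$, $p_k\ge0$ and $p_1^2+p_2^2=1$. Put
\[
\eta=(p_1\eta_1,p_2\eta_2),\qquad\eta'=(p_2\eta_1,-p_1\eta_2).
\]
These are orthonormal, and $\psi=f\eta$. There are real $1$-forms $z,c,\beta$, and a $1$-form $\Xi=(\Xi^1,\Xi^2)$ with $\ip{\eta_k,\Xi^k}=0$, such that
\[
\nabla\psi=\Psi+i\beta\eta'+iz\eta,\qquad\Psi=df\,\eta+c\,\eta'+\Xi .
\]
Where $\psi_k=0$ we choose $\eta_k$ arbitrarily. At almost all such points $c$, $\beta$ and $\Xi^k$ vanish, and the formulas below remain true. We have
\begin{align*}
\nabla^\sharp\psi&=\Psi+\zeta\,i\beta\eta'+t\,iz\eta,\\
\nabla U_1&=(\Psi+i\beta\eta')\,\eta^*+\eta\,\big((c+i\beta)\eta'+\Xi\big)^*,\\
\nabla U_2&=\big(\Psi^k\eta_k^*+\eta_k(\Xi^k)^*\big)_{k=1,2},
\end{align*}
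where $\Psi^k$ is the $k$-th component of $\Psi$.

Define real antisymmetric matrices $\tau,\tau^1,\tau^2$ by
\[
i\tau_{ij}=\ip{\eta,\gamma_{ij}\eta},\qquad i\tau^k_{ij}=\ip{\eta_k,\gamma_{ij}\eta_k}.
\]
Then $\tau=p_1^2\tau^1+p_2^2\tau^2$. The matrix $1+i\tau$ is the Gram matrix of the vectors $\gamma_i\eta$. So it and its conjugate $1-i\tau$ are nonnegative, and $\|\tau\|\le1$. Likewise $\|\tau^k\|\le1$. It follows that
\[
T_\tau(\xi):=\mathcal N(\eta\,\xi^*)=i\sum\tau_{ij}\ip{\xi_j,\xi_i}\quad\text{satisfies}\quad|T_\tau(\xi)|\le|\xi|^2 ,
\]
and the same holds for $T_{\tau^k}$.

The two summands of $\nabla U_1$ lie in orthogonal subspaces, each preserved by left multiplication. The same is true of each component of $\nabla U_2$. Therefore
\begin{align*}
\mathcal N(\nabla U_0)&=\mathcal N(\Psi+i\beta\eta'+iz\eta),\\
\mathcal N(\nabla U_1)&=\mathcal N(\Psi+i\beta\eta')+T_\tau(\Xi)+2\ip{c,\tau\beta},\\
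\mathcal N(\nabla U_2)&=\mathcal N(\Psi)+T_{\tau^1}(\Xi^1)+T_{\tau^2}(\Xi^2).
\end{align*}
For the same reason,
\begin{equation}\label{flux}
\mathcal F_i(U_1)-\mathcal F_i(U_2)=\sum_j\beta_j\re\ip{\psi,i\gamma_{ij}\eta'}=-fp_1p_2\big((\tau^1-\tau^2)\beta\big)_i .
\end{equation}

{\it Step 3: the estimate.} The quadratic form $\mathcal N$ vanishes on all forms $(ib_1\eta_1,ib_2\eta_2)$ with $b_1,b_2$ real. So $\mathcal N(\Psi+i\beta\eta'+iz\eta)$ is an affine function of $(\beta,z)$. Consequently
\[
\sum_l\lambda_l\,\mathcal N(\nabla U_l)\le\mathcal N(\nabla^\sharp\psi)+|\Xi|^2+2\zeta|c||\tau\beta| .
\]
Also $|\nabla^\sharp\psi|^2\ge|\nabla f|^2+|c|^2+|\Xi|^2+\zeta^2|\beta|^2$. With $\Lambda=(|\beta|^2-|\tau\beta|^2)^{1/2}$, this yields
\begin{equation}\label{point}
\sum_l\lambda_l\,\mathcal N(\nabla U_l)\le|D^\sharp\psi|^2-|\nabla f|^2-\zeta^2\Lambda^2 .
\end{equation}
On the other hand,
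\[
p_1^2p_2^2|(\tau^1-\tau^2)\beta|^2=p_1^2|\tau^1\beta|^2+p_2^2|\tau^2\beta|^2-|\tau\beta|^2\le\Lambda^2 .
\]
So the vector~\eqref{flux} has length at most $f\Lambda$. Combine~\eqref{sum} and~\eqref{point}, and use $\zeta^2\Lambda^2-|\nabla\zeta|f\Lambda\ge-\frac14|\nabla\log\zeta|^2f^2$.
\qed

\begin{cor}\label{energy}
Let $\psi$ be as in Proposition~\ref{exist}. Let $f=|\psi|$, and let $Z$ be the vector field with components $\ip{\psi,\gamma_i\mathsf s\psi}$. Then $|Z|\le f^2$, $\dv Z=-2hf^2$, and
\begin{multline}\label{key}
\int_X|\nabla f|^2+\Big(h^2-h'+m^2-|\nabla m|-\mathcal E-\frac14|\nabla\log\zeta|^2\Big)f^2\\
+\int_Xh'\big(f^2-\ip{Z,\nabla u}\big)\le0 .
\end{multline}
\end{cor}

{\bf Proof.} For a unit vector $v$, $\gamma(v)\mathsf s$ is a Hermitian involution, so $|Z|\le f^2$. By~\eqref{K}, and since $b_1=b_2$ where $m\ne0$,
\[
\re\ip{\mathsf s\psi,\mathcal K(\psi)}=\re\ip{\Phi\psi,\mathcal K(\psi)}=0 .
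\]
As $D\psi=\mathcal K(\psi)-\Phi\psi$, we get $\dv Z=2\re\ip{\mathsf s\psi,D\psi}=-2hf^2$. Integration by parts also gives
\[
2\int|\Phi\psi|^2=-2\re\int\ip{\Phi\psi,D\psi}=\int\sum\ip{\psi,\gamma_i(\nabla_i\Phi)\psi}\le\int h'\ip{Z,\nabla u}+|\nabla m|f^2 .
\]
Since $|D^\sharp\psi|^2=|\Phi\psi|^2=(h^2+m^2)f^2$, it follows that
\[
\int|D^\sharp\psi|^2\le\int h'\ip{Z,\nabla u}+(|\nabla m|-h^2-m^2)f^2 .
\]
Now apply Proposition~\ref{dia}.
\qed

\section{The upper bound for $\sigma_0$}

\begin{theorem}\label{upper}
Suppose that $\Sigma$ is $2$-decomposable and $\sigma_0\ge\kappa^2$. Then $\sigma_0=\kappa^2$, and the function $w$ of Lemma~\ref{pos} satisfies
\begin{equation}\label{transport}
\dv(w^2\nabla u)=-2\kappa\tan(\kappa u)\,w^2 .
\end{equation}
\end{theorem}

{\bf Proof.} {\it Step 1: line bundles.} If $n$ is odd, replace $\Sigma$ by the hypersurface $\Sigma\times S^1$ of $\R^{n+1}\times S^1$, and pull back $w$. This preserves $\sigma_0$, $2$-decomposability and all of \S3. So we may assume $n=2\ell$.

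Multiply the $1$-forms among the $\beta_i$ in pairs, and polarize. We obtain closed $2$-forms $\alpha$ and $\omega_0$, with $\alpha$ compactly supported and $\int\alpha\wedge\omega_0^{\ell-1}\neq0$. The space $H^2_c(\Sigma;\R)$ is spanned by integral classes. So we may assume that $\alpha$ is the Chern form of a line bundle $L_\alpha$ with a parallel unit section outside a compact set $K_0$. We fix $L_\alpha$ once and for all.

Let $K$ be a smooth compact domain with $K_0$ in its interior, and let $Y$ be its double. If $\Sigma$ is closed we take $Y=K=\Sigma$. Since $K$ is stably parallelizable, $Y$ is spin and the Pontryagin classes of $K$ vanish. By density of rational classes, there is an integral class $\omega_1$ on $K$ with $\int\alpha\wedge\omega_1^{\ell-1}\ne0$. Then $\int(e^\alpha-1)e^{j\omega_1}$ is a nonzero polynomial in $j$, so it is nonzero for some integer $j$. Extend $j\omega_1$ to $Y$ by the folding map, and extend $L_\alpha$ trivially. We obtain a line bundle $L$ on $Y$ for which~\eqref{index} holds.

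{\it Step 2: choice of the data.} Let $\eps>0$ be small. The following choices are made in the order given.

(a) Take $\zeta$ from Lemma~\ref{cut}. Choose a compact set $K_1\subset\Sigma$ such that $\zeta=1$ outside $K_1\times I$. We require that $K_1$ contain a neighborhood of $K_0$ and the ball of radius $1/\eps$ about a fixed point. If $\Sigma$ is closed, take $K_1=\Sigma$. Put $\rho=(1-C_0)\,{\rm dist}_\Sigma(\cdot,K_1)$. Then $|\nabla\rho|\le1$ on $\Omega$, and $\rho$ is proper on $\Sigma$ by completeness.

(b) By Lemma~\ref{hardy}, choose $\delta>0$ so that $\delta\int_{\{\rho\le1\}\times I}\phi^2\le\eps q(\phi)$ for all $\phi$. Let $\rho_*=1+1/\delta$, and put
\[
\mu(s)=\delta s\quad(0\le s\le1),\qquad\mu(s)=\frac1{\rho_*-s}\quad(1\le s<\rho_*).
\]
Thus $\mu'=\mu^2$ for $s>1$.

(c) Let $K_2=\{\rho\le\rho_*+1\}$. Choose $K$ with $K_2$ in its interior, and take $Y$ and $L$ from Step 1. Give $X=Y\times\R$ a metric as in \S\ref{dirac} which agrees with that of $\Omega$ on $K_2\times I$. Extend $\zeta$ by $1$ to $X$.

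(d) Choose $t\in(0,\min\zeta)$ and $\kappa'\in(\kappa,\kappa+\eps)$. We take $t$ and $\kappa'-\kappa$ so small that, with $b=\pi/2\kappa'$, we have $\supp(1-\zeta)\subset K_1\times(-b,b)$ and
\[
\int_{K_2\times I}\big(\kappa'^2-\kappa^2+C_nt|\omega|\big)\phi^2\le\eps q(\phi)\quad\text{for all }\phi .
\]
This is possible by Lemma~\ref{hardy}. Let $X_0=\{\rho\le\rho_*\}\times[-b,b]$. Fix a Lipschitz function $\vartheta:X\to[0,\pi/2]$ which is $0$ on $X_0$ and $\pi/2$ outside a compact subset of $K_2\times I$.

(e) For a large constant $m_\infty$, let $m=\min(\mu(\rho),m_\infty)$ on $\{\rho<\rho_*\}$, and $m=m_\infty$ on the rest of $Y$. For $b'\in(b-\eps,b)$, let $h$ be the continuous function with
\[
h=\kappa'\tan\kappa'u\quad(|u|\le b'),\qquad h'=1\quad(|u|>b').
\]
If $h(b')\ge1$, then $h^2-h'\ge-\kappa'^2$ everywhere. Choose first $m_\infty$ large and then $b'$ close to $b$, so that
\begin{equation}\label{wall}
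h^2-h'+m^2-|\nabla m|\ge1+\mathcal E+|\nabla\vartheta|^2\quad\text{on }X\setminus X_0 .
\end{equation}
This can be done because the right side is bounded independently of these two choices. Indeed, at a point outside $X_0$, either $m$ is locally equal to $m_\infty$, or $|u|>b$ and $|h|\ge h(b')$.

{\it Step 3: the trial function.} Let $\psi$ be given by Proposition~\ref{exist}, and let $f$ and $Z$ be as in Corollary~\ref{energy}. Put $\phi=f\cos\vartheta$. This is a compactly supported $H^1$ function on $\Omega$, and $|\nabla\phi|^2\le|\nabla f|^2+|\nabla\vartheta|^2f^2$.

Outside $X_0$ we have $\zeta=1$. By~\eqref{wall}, the first integrand of~\eqref{key} is at least $|\nabla\phi|^2+f^2$ there. On $X_0$ we have $f=\phi$ and $R^X=0$. There the same integrand is at least
\[
|\nabla\phi|^2-\kappa^2\phi^2-\Big(\kappa'^2-\kappa^2+C_nt|\omega|+\delta1_{\{\rho\le1\}}+C_n\zeta|\alpha|+\frac14|\nabla\log\zeta|^2\Big)\phi^2 .
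\]
By (a), (b) and (d), we conclude that
\begin{equation}\label{final}
Q(\phi)+\int_{X\setminus X_0}f^2+\int_Xh'\big(f^2-\ip{Z,\nabla u}\big)\le C\eps\,q(\phi),
\end{equation}
where $C$ depends only on $n$ and $\sup_\Omega|\alpha|$. All three terms on the left are nonnegative. If $\phi$ were zero, $f$ would vanish on $X_0$, and by~\eqref{final} also outside $X_0$. So $\phi\ne0$, and we may scale $\psi$ so that $q(\phi)=1$.

{\it Step 4: the limit.} Let $\eps\to0$. By~\eqref{final}, $Q(\phi)\to0$, and hence $\int V\phi^2\to1$. Identity~\eqref{gs} now shows that $\sigma_0=\kappa^2$ and $\int w^2|\nabla(\phi/w)|^2\to0$. Since $\phi\ge0$ and $\int Vw^2=1$, the Poincar\'e inequality gives $\phi\to w$ in $L^2_{\rm loc}(\Omega)$.

A given compact subset of $\Omega$ eventually lies in $X_0\cap\{|u|<b'\}$. On it, $f=\phi$, $h'\ge\kappa^2$, and $h\to\kappa\tan\kappa u$ uniformly. Moreover
\[
|Z-f^2\nabla u|^2\le2f^2\big(f^2-\ip{Z,\nabla u}\big).
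\]
By~\eqref{final} and the Cauchy--Schwarz inequality, $Z\to w^2\nabla u$ in $L^1_{\rm loc}(\Omega)$. Passing to the limit in $\dv Z=-2hf^2$ gives~\eqref{transport}.
\qed

\section{The case of equality}

Equation~\eqref{transport} says that $Jw^2/\chi^2$ does not depend on $u$. Hence
\begin{equation}\label{wave}
w=\chi v,\qquad v=\phi_0(x)J^{-1/2},
\end{equation}
with $\phi_0$ smooth and positive on $\Sigma$. For every $v$ of this form, $2\pa_uv+v\Delta u=0$, and so
\begin{equation}\label{harm}
(\Delta+\kappa^2)(\chi v)=\chi\Delta v .
\end{equation}
Thus in the case of equality $v$ is harmonic. For $n=2$ this is Friedlander's condition for a simple progressive wave, which leads to the Dupin cyclides~\cite{Fr}. We need only the following consequence of it, in which completeness and the sign of $\phi_0$ are both used.

\begin{lemma}\label{simple}
If $\phi_0>0$ and $v=\phi_0J^{-1/2}$ is harmonic on $\Omega$, then $\Sigma$ has no simple nonzero principal curvature at any point.
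\end{lemma}

{\bf Proof.} By~\eqref{lap}, $v^{-1}\Delta v$ is a rational function of $u$ for each $x$. So it vanishes identically, and the right side of~\eqref{lap}, applied to $v=\phi_0|J|^{-1/2}$, is zero for all real $u$ with $J\ne0$.

Suppose that $\lambda\ne0$ is a simple eigenvalue of $A$ on an open set, with unit eigenvector $e$. Let $A'$ be the restriction of $A$ to $e^\perp$. Put
\[
s=1-u\lambda,\qquad J'=\det(1-uA'),\qquad y=\phi_0|J'|^{-1/2}.
\]
Let $T$ equal $(1-uA')^{-2}$ on $e^\perp$ and $0$ on $e$. Both $y$ and $T$ are smooth near $s=0$. For small $s>0$ we have $v=s^{-1/2}y$ and
\[
0=J^{-1}\pa_u(J\pa_uv)+J^{-1}\dv_\Sigma(JT\nabla_\Sigma v)+(sJ')^{-1}\dv_\Sigma\big(s^{-1}J'e(v)\,e\big).
\]
As $s\to0$, the first two terms add up to
\[
\tfrac14\big(\lambda^2+\ip{T\nabla_\Sigma s,\nabla_\Sigma s}\big)y\,s^{-5/2}+O(s^{-3/2}).
\]
The third term is $\frac54e(s)^2y\,s^{-9/2}+O(s^{-7/2})$. Since $e(s)=-u\,e(\lambda)$, we must have $e(\lambda)=0$. The third term is then exactly $s^{-5/2}J'^{-1}\dv_\Sigma(J'e(y)e)$. Therefore, at $u=1/\lambda$,
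\begin{equation}\label{ode}
e(e(y))+\big(e(\log|J'|)+\dv_\Sigma e\big)e(y)\le-\tfrac14\lambda^2y .
\end{equation}
For $\xi,\xi'\perp e$, the Codazzi equation gives
\[
\ip{(\nabla_eA)\xi,\xi'}=\ip{(\nabla_\xi A)e,\xi'}=\ip{(\lambda-A')\nabla_\xi e,\xi'} .
\]
Hence $\dv_\Sigma e=\tr\big((\lambda-A')^{-1}\nabla_eA'\big)=-e\big(\log|\det(\lambda-A')|\big)$. So the first order term in~\eqref{ode} vanishes. Along an integral curve of $e$, the number $\lambda$ is constant, and $y=y(x,1/\lambda)$ is positive and strictly concave.

Follow such a curve for as long as $\lambda$ remains simple. Suppose that it stops at a finite time. By completeness it converges to a point. By concavity $y$ stays bounded, so $|J'|=\phi_0^2/y^2$ stays away from zero. Thus $\lambda$ is still simple at the limit point, and the curve continues. It is therefore defined on all of $\R$. But there is no positive strictly concave function on $\R$.
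\qed

\smallskip
{\bf Proof of Theorem~\ref{main1}.} Suppose that $\sigma_0\ge\kappa^2$. Let $\tilde\Sigma$ be a $2$-decomposable covering space of $\Sigma$, possibly $\Sigma$ itself, and let $\tilde\Omega$ be its layer. The positive solution of Lemma~\ref{pos} lifts to $\tilde\Omega$. So $\sigma_0(\tilde\Omega)\ge\sigma_0\geq\kappa^2$, by the computation that gave~\eqref{gs}. Theorem~\ref{upper} gives $\sigma_0(\tilde\Omega)=\kappa^2$, and hence $\sigma_0=\kappa^2$.

By~\eqref{wave}, \eqref{harm} and Lemma~\ref{simple}, $\tilde\Sigma$ has no simple nonzero principal curvature. In local Euclidean coordinates $w$ is analytic, so~\eqref{transport} is an analytic elliptic equation for $u$. Thus $u$ and its level set $\tilde\Sigma$ are analytic. Both conclusions descend to $\Sigma$. The last assertion follows from Theorem~\ref{ess}.
\qed

\smallskip
{\bf Proof of Corollary~\ref{cor1}.} In case (1), choose the forms on $M$ to vanish near a point, and extend them by zero. In cases (2) and (5), take for $\beta_1$ a compactly supported top degree form of integral one on $M'$, or on $\Sigma$. Cases (3) and (4) follow from the Poincar\'e duality between $H^p$ and $H_c^{n-p}$. In (3) we apply it to $\Sigma$ or to its universal cover.
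\qed

\begin{example}\label{cyc}
Let $\Sigma\subset\R^2\times\R^2\times\R$ be the cubic
\[
z\big(|X_1|^2+|X_2|^2+z^2-1\big)+|X_1|^2-|X_2|^2=0 .
\]
It is complete, asymptotically flat and $2$-decomposable. For every $a<1/2$, its layer has $\sigma_0=\sigma_{\rm ess}$.
\end{example}

{\bf Proof.} The cubic is the stereographic image of the Clifford hypersurface $S^2\times S^2\subset S^5$, projected from one of its own points. This gives the first assertion. It also shows that there are two distinct principal curvatures at every point, each of multiplicity two.

For $x,y\in\R^2$, put $r_1=|x|^2+\frac12+u$, $r_2=|y|^2+\frac12-u$ and $d=r_1+r_2$. The map
\[
(x,y,u)\mapsto\frac{r_2}d\big(2x,\,0,\,|x|^2-\tfrac12\big)+\frac{r_1}d\big(0,\,2y,\,\tfrac12-|y|^2\big)
\]
gives normal coordinates over the dense subset $\Sigma\cap\{|z|<1\}$. In them the metric is
\[
du^2+4d^{-2}\big(r_2^2|dx|^2+r_1^2|dy|^2\big).
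\]
So the eigenvalues of $A_u$ are $-1/r_1$ and $1/r_2$, and $\|A\|\le2$. Their difference $v=1/r_1+1/r_2$ is smooth and positive on all of $\Omega$. It equals $d/(r_1r_2)$, so it has the form~\eqref{wave}. Finally,
\[
\frac{r_1^2r_2^2}{d^4}\,\Delta v=\frac2{d^3}+\Big(\frac{2|x|^2}{d^3}-\frac1{d^2}\Big)+\Big(\frac{2|y|^2}{d^3}-\frac1{d^2}\Big)=0 .
\]
By~\eqref{harm}, $\chi v$ is a positive solution of $\Delta w+\kappa^2w=0$. Hence $\sigma_0\ge\kappa^2$.
\qed

\section{Layers without bound states}

For a symmetric form $S$ on a Euclidean space, put $\Theta(S)=\tr S-\sqrt2\,|S|$. This function is positively homogeneous, and $\Theta(S+S')\ge\Theta(S)+\Theta(S')$. We call a domain in a flat $(n+1)$-manifold \emph{pinched} if $\Theta>0$ on the second fundamental form of its boundary. The sign is chosen so that balls are pinched when $n\ge3$. The next lemma adapts the bending construction of Gromov and Lawson~\cite{GL1}, in the extrinsic form used in~\cite{LM1,Sha}.

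\begin{lemma}\label{handle}
Let $\mathcal D$ be a pinched domain. Let $\mathcal C$ be an embedded closed disc of dimension $j$, with $1\le j\le n-3$, which meets $\mathcal D$ only along $\pa\mathcal C$ and is transverse to $\pa\mathcal D$. Then a handle with core isotopic to $\mathcal C$ can be attached to $\mathcal D$, inside any neighborhood of $\mathcal C$, so that the result is pinched.
\end{lemma}

{\bf Proof.} After an isotopy, $\mathcal C$ is ruled by normal segments of $\pa\mathcal D$ near $\pa\mathcal C$. Extend it slightly along these segments. Let $r$ be the distance to $\mathcal C$. Let $z$ be the signed distance to $\pa\mathcal D$, positive outside $\mathcal D$. Then
\[
\nabla^2r=\Pi/r+O(1),
\]
where $\Pi$ is the orthogonal projection onto the directions normal to $\mathcal C$ and to $\nabla r$. Its rank is $k=n-j\ge3$, so $\Theta(\Pi)=k-\sqrt{2k}>1/2$. In particular, thin tubes about $\mathcal C$ are pinched. Near $\pa\mathcal C$ we also have $\ip{\nabla r,\nabla z}=O(r)$ and $\Pi\nabla z=O(r)$.

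Consider a unit speed curve in the $(r,z)$-plane with tangent $(-\cos\theta,\sin\theta)$, where $0\le\theta\le\pi/2$. It defines a hypersurface near $\pa\mathcal C$, with normal proportional to $\cos\theta\,\nabla z+\sin\theta\,\nabla r$. The second fundamental form is a positive multiple of the restriction $S$ of
\[
\cos\theta\,\nabla^2z+\sin\theta\,\nabla^2r-\dot\theta\,(\sin\theta\,dz-\cos\theta\,dr)^2
\]
to the tangent space. Suppose $r\le r_1$ and $0\le z\le r_1$, with $r_1$ small. For constants $\delta_0>0$ and $C$, the values of $\Theta$ on the three summands are at least
\[
\delta_0\cos\theta-C\sin\theta,\qquad\Big(\frac1{2r}-C\Big)\sin\theta,\qquad-5|\dot\theta| .
\]
After decreasing $r_1$ we obtain
\begin{equation}\label{bend}
\Theta(S)\ge\delta_0\cos\theta+\frac{\sin\theta}{4r}-5|\dot\theta| .
\end{equation}

Take the curve with $\sin\theta=(r_0/r)^{1/40}$ for $r_0\le r\le r_1$. It has $\dot\theta=\sin\theta/(40r)$, so the right side of~\eqref{bend} is positive. As $r_0\to0$, its height $\int\tan\theta\,dr$ tends to $0$, and $\theta\to0$ in $C^1$ on $[r_1/2,r_1]$. So for small $r_0$ we may cut $\theta$ off on this interval, at the expense of the term $\delta_0\cos\theta$, and let the curve start along $z=0$. Near $\theta=\pi/2$ we decrease $\dot\theta$ smoothly to zero, which keeps the right side of~\eqref{bend} positive. The curve then ends on a line $r={\rm const}$, and the hypersurface continues as a thin tube about $\mathcal C$.
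\qed

\begin{prop}\label{none}
Let $n\ge4$. Let $W$ be a compact connected parallelizable $(n+1)$-manifold built from handles of index at most $n-3$. Then $\pa W\setminus\{\text{point}\}$ has a complete immersion into $\R^{n+1}$ which is asymptotically flat, nondegenerate and parabolic, and all of whose sufficiently thin layers have spectrum $[\kappa^2,\infty)$.
\end{prop}

{\bf Proof.} By Hirsch's theorem~\cite{Hi}, $W$ with an open collar attached immerses in $\R^{n+1}$. Give it the induced flat metric. Start from small round balls, and attach the other handles one at a time by Lemma~\ref{handle}. At each stage the domain is ambient isotopic to the union of the handles used so far, so the next core can be carried along. We obtain a pinched immersed copy of $W$.

Next consider the convex body $\{x_{n+1}\ge e^{r^2}\}$, where $r^2=x_1^2+\dots+x_n^2$. With $F=e^{r^2}$, the principal curvatures of its boundary are
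\[
\lambda=\frac{F'}{r(1+F'^2)^{1/2}}\quad(n-1\text{ times}),\qquad\mu=\frac{1+2r^2}{1+F'^2}\,\lambda .
\]
For $r>0$ we have $0<\mu<\lambda<1/r$. So this boundary is asymptotically flat and nondegenerate, and it satisfies $(\tr A)^2\ge(n-1)|A|^2\ge3|A|^2$. Its volume growth is less than quadratic, so it is parabolic (see~\cite[\S4]{LL}).

Join this body to the copy of $W$ by an immersed $1$-handle, using Lemma~\ref{handle} again. The boundary $\Sigma$ of the result is diffeomorphic to $\pa W\#\R^n$. It agrees with the graph of $F$ outside a compact set. With the inner normal, $\Theta(A)\ge c|A|$ on $\Sigma$ for some $c>0$. Since $|A_u-A|\le2a\|A\||A|$ for small $a$, we get $\Theta(A_u)\ge0$ throughout a thin layer. Lemma~\ref{pointwise} and Theorem~\ref{ess} complete the proof.
\qed

\smallskip
{\bf Proof of Theorem~\ref{main2}.} Suppose that (1) holds. Represent a class with nonzero top power by a form vanishing near the value taken at infinity by the map $\Sigma\to M$. Its pullback shows that $\Sigma$ is $2$-decomposable, and (2) follows from Theorem~\ref{main1}.

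Suppose that (1) fails. Let $\mathbf K=K(\pi_2(M),2)$, and let $c:M\to\mathbf K$ induce the identity on $\pi_2$. The rational cohomology of $\mathbf K$ is generated in degree two. Hence $c_*[M]=0$ in $H_n(\mathbf K;\mathbb Q)$.

By Serre's theorem~\cite{Se}, framed bordism tensored with $\mathbb Q$ is naturally isomorphic to rational homology. So, after passing to multiples, there are a closed framed manifold $M'$ and a map $F:M'\to M$ of nonzero degree such that $c\circ F$ extends over a compact framed manifold $W$ with $\pa W=M'$.

Surgery below the middle dimension makes a map from a framed $d$-manifold to a complex of finite type $[d/2]$-connected~\cite[Theorem 1.2]{Wa1}. We first make $F$ $3$-connected, adding the trace of the surgeries to $W$. This does not change the degree. Since $n+1\ge8$, we can then make $W\to\mathbf K$ $4$-connected by surgeries in the interior. Now $M'$ and $W$ are simply connected, $\pi_2(M')\to\pi_2(W)$ is an isomorphism, and $\pi_3(W)=0$. Thus the pair $(W,M')$ is $3$-connected.

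If $(W,\pa W)$ is $r$-connected and $r\le\dim W-4$, then $W$ is obtained from a collar of $\pa W$ by attaching handles of index greater than $r$~\cite{Wa2}. Take $r=3$, and turn the decomposition upside down. We see that $W$ is built from handles of index at most $n-3$. It is parallelizable, since it is framed and connected and has nonempty boundary. Proposition~\ref{none} now gives a hypersurface diffeomorphic to $M'\#\R^n$, which dominates $M$ and has the required properties.
\qed

\smallskip
{\bf Proof of Corollary~\ref{cor2}.} If all $p_i\le2$, apply Corollary~\ref{cor1}(1). If, say, $p_1\ge3$, apply Proposition~\ref{none} to $W=D^{p_1+1}\times S^{p_2}\times\cdots\times S^{p_k}$. It is parallelizable, and it is built from handles of index at most $n-p_1\le n-3$.
\qed

\end{document}
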